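\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lms}[thms]{Lemma}

\begin{document}

\begin{center}
{\Large Simple $C^*$-algebras of higher stable rank with the Elliott invariant of the complex numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Toms showed that a simple, nuclear, stably finite $C^*$-algebra with weakly
unperforated $\K_*$-group can have large stable rank, and so fail to absorb the
Jiang--Su algebra $\mathcal{Z}$. We give a short proof of his theorem. The building
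blocks are dimension drop algebras over products of real projective spaces, and the
connecting maps are given by a single formula. The resulting algebras have any
prescribed finite stable rank greater than one, and all of them have the Elliott
invariant of the complex numbers.
\end{abstract}

\section{Introduction}

The Elliott invariant $\Ell(A)$ of a simple, unital, stably finite $C^*$-algebra $A$
records the ordered group $\K_*A=\K_0A\oplus\K_1A$, the class $[1_A]$, the simplex of
tracial states, and the values of these states on $\K_0A$. When $\K_1A=0$, as will be
the case here, $\K_*A$ is just $\K_0A$ with its usual order. Elliott conjectured that
$\Ell(-)$ classifies those algebras of this kind which are separable, nuclear and
infinite-dimensional.

Call an ordered group weakly unperforated if every element with a non-zero positive
multiple $kx$, $k\geq1$, is itself positive. If $\K_*A$ has this property, then
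tensoring $A$ with the Jiang--Su algebra $\mathcal{Z}$ of \cite{JS} leaves the invariant
unchanged (\cite{GJS}). The conjecture therefore predicts that such an $A$ is
$\mathcal{Z}$-stable, that is, $A\cong A\otimes\mathcal{Z}$. Toms refuted this in
\cite[Theorem 1.1]{T1} by constructing, for each $n>2$, a counterexample whose stable
rank is $n+1$ or $n+2$. We prove his theorem in the following sharper form.

\begin{thms}\label{main}
Let $n\geq1$. There is a simple, unital, separable, nuclear, infinite-dimensional,
stably finite $C^*$-algebra $B_n$ which is not $\mathcal{Z}$-stable, has a unique
tracial state, and satisfies
\[
\sr(B_n)=n+1,\qquad (\K_0B_n,(\K_0B_n)^+,[1])\cong(\Z,\Z^+,1),\qquad \K_1B_n=0.
\]
In particular $\K_*B_n$ is weakly unperforated, and
\[
\Ell(B_n)\cong\Ell(B_n\otimes\mathcal{Z})\cong\Ell(\C).
\]
\end{thms}

The only earlier proof of Toms's theorem known to us is the original one. Shorter
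counterexamples to Elliott's conjecture were found afterwards (\cite{T2}; see also
\cite{T3}, \cite{TW}), but they have stable rank one and so do not recover it.

Our overall plan is that of \cite{T1}. As in Villadsen's paper \cite{V}, point
evaluations are twisted by line bundles, so that an Euler class keeps the stable rank
high. As in the work of Elliott and Villadsen \cite{EV}, boundary conditions on an
interval cut $\K_0$ down to $\Z$. Most of the effort in \cite{T1} goes into the
connecting maps. They are assembled from several maps between fibres, which must be made
compatible by means of stability theorems for vector bundles, and are then deformed,
using the general theorems of \cite{EV}, to make the limit simple.

We make two changes. First, we use the coprime dimension drop conditions of \cite{JS},
with one of the two matrix algebras replaced by a homogeneous algebra. A connecting map
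is then merely a homotopy, and we can write down one which contains a given point
evaluation at all times. Nothing has to be matched or deformed. Second, we use real
projective spaces in place of complex ones. Their reduced $\K$-theory is $2$-primary
torsion, which a dimension drop of odd order does not see. Thus $\K_1$ vanishes and the
order on $\K_*$ needs no separate analysis, while the Euler class survives modulo two.

Section 2 introduces the building blocks and computes their stable rank and
$\K$-theory. The inductive system is defined in section 3, and Theorem \ref{main} is
proved in section 4.

\section{Background and preliminary results}

Fix $n\geq1$ throughout. For a unital $C^*$-algebra $A$, give $A^s$ the norm
$\|a\|=\|\sum_j a_j^*a_j\|^{1/2}$, and let $\Lg_s(A)$ be the open set of tuples for
which $\sum_j a_j^*a_j$ is invertible. The stable rank $\sr(A)$ is the least $s$ for
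which this set is dense (\cite{Ri}). If $A$ is a unital $C^*$-subalgebra of $B$, then
$\Lg_s(A)=A^s\cap\Lg_s(B)$.

Vector bundles are complex and carry Hermitian metrics, and a bundle over one factor of
a product is tacitly pulled back to the product. We write $\End(E)$ for the $C^*$-algebra
of continuous endomorphisms of a bundle $E$. A tuple in $\End(E)^s$ is a bundle map
$E\to E^{\oplus s}$, and it lies in $\Lg_s$ exactly when it is injective on every fibre.

Let $\D$ be the closed unit ball of $\C^n$, with co-ordinates $z=(z_1,\ldots,z_n)$. We
shall use spaces and bundles of the form
\begin{equation}\label{XE}
X=\D\times\prod_{l=1}^k\RP^{2nm_l},\qquad
E=\theta\oplus\bigoplus_{l=1}^k(L_l\otimes\C^{m_l})\qquad(k\geq0).
\end{equation}
Here $\theta$ is the trivial line bundle, with unit section $e$, and $L_l$ is the
complexification of the tautological real line bundle over $\RP^{2nm_l}$. If $r$ is the
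rank of $E$, then $\dim X=2nr$. For $q\geq1$ our building block is
\[
A(E,q)=\{f\in\mathrm{C}([0,1],\End(E)\otimes\M_q):
f(0)\in\End(E)\otimes1,\ f(1)\in1\otimes\M_q\},
\]
often called the join of $\End(E)$ and $\M_q$. Define $\pi:A(E,q)\to\End(E)$ and
$\sigma:A(E,q)\to\M_q$ by
\[
f(0)=\pi(f)\otimes1,\qquad f(1)=1\otimes\sigma(f).
\]

Each $y=(x,t)\in X\times[0,1]$ gives a representation $\ev_y$ of $A(E,q)$ on
$E_x\otimes\C^q$. Its image is isomorphic to $\M_r$, $\M_{rq}$ or $\M_q$, so $\ev_y$ is a
multiple of one irreducible representation. Every irreducible representation of $A(E,q)$
occurs in this way, because it is contained in the restriction of an irreducible
representation of $\mathrm{C}([0,1],\End(E)\otimes\M_q)$.

\begin{lms}\label{K}
If $q$ is coprime to $2r$, then $\K_1A(E,q)=0$ and $\K_0A(E,q)$ is infinite cyclic,
generated by $[1]$.
\end{lms}

\begin{proof}
The reduced integral cohomology of an even-dimensional real projective space is a finite
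$2$-group. By the K\"unneth theorem the same holds for $X$, and by the
Atiyah--Hirzebruch spectral sequence $\widetilde{\K}^0(X)$ and $\K^1(X)$ are finite
$2$-groups. Multiplication by the odd number $q$ is bijective on both.

The boundary maps of the extension
\[
0\longrightarrow\mathrm{C}_0((0,1),\End(E)\otimes\M_q)\longrightarrow A(E,q)
\xrightarrow{(\pi,\sigma)}\End(E)\oplus\M_q\longrightarrow0
\]
are, up to sign, the differences of the maps induced by the two inclusions into
$\End(E)\otimes\M_q$. In odd degree this is multiplication by $q$ on $\K^1(X)$, a
bijection. In even degree it is
\[
\partial:\K^0(X)\oplus\Z\longrightarrow\K^0(X),\qquad\partial(g,d)=qg-d[E].
\]
The image of $\partial$ contains $\widetilde{\K}^0(X)$, and it contains a class of rank
one since $\gcd(q,r)=1$. So $\partial$ is onto. If $qg=d[E]$, then comparing ranks gives
$d=jq$ for an integer $j$. The class $g-j[E]\in\widetilde{\K}^0(X)$ is then annihilated
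by $q$, hence is zero. Thus $\ker\partial$ is generated by $([E],q)$, the image of $[1]$.
The lemma follows from the six-term sequence.
\end{proof}

The next lemma collects two known upper bounds. They are special cases of results in
\cite{BP} and \cite{N}, respectively, and have short direct proofs.

\begin{lms}\label{upper}
{\rm(i)} Let $D_0$ and $D_1$ be unital $C^*$-subalgebras of $D$, and let $A$ consist of
those $f\in\mathrm{C}([0,1],D)$ with $f(0)\in D_0$ and $f(1)\in D_1$. Then
\[
\sr(A)\leq\max\{\sr(D_0),\,\sr(D_1),\,\sr(\mathrm{C}([0,1],D))\}.
\]

{\rm(ii)} Let $F$ be a bundle of rank $d$ over a compact smooth manifold $Y$, possibly
with corners. If $\dim Y\leq2nd+1$, then $\sr(\End(F))\leq n+1$.

Consequently, $\sr(A(E,q))\leq n+1$.
\end{lms}

\begin{proof}
(i) Let $s$ be the maximum, assumed finite, and let $a\in A^s$. After adding a small
affine function of $t$, we may suppose that $a(0)\in\Lg_s(D_0)$ and $a(1)\in\Lg_s(D_1)$.
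There is then a neighbourhood $U$ of $\{0,1\}$ such that, for all small $\varepsilon>0$
and all $t\in U$, the $\varepsilon$-ball about $a(t)$ lies in $\Lg_s(D)$. Choose
$b\in\Lg_s(\mathrm{C}([0,1],D))$ with $\|b-a\|<\varepsilon$, and a continuous
$\chi:[0,1]\to[0,1]$ which is $0$ at the endpoints and $1$ off $U$. Then
$(1-\chi)a+\chi b$ belongs to $A^s$, is within $\varepsilon$ of $a$, and takes all of its
values in $\Lg_s(D)$. It therefore lies in $\Lg_s(A)$.

(ii) The complex $(n+1)d\times d$ matrices with kernel of dimension $j\geq1$ form a
submanifold of real codimension $2j(nd+j)>\dim Y$. Any bundle map
$F\to F^{\oplus(n+1)}$ can be approximated by a smooth one which is transverse, on each
face of $Y$, to the corresponding bundles of submanifolds (\cite[Chapter 3]{H}). Such a
map misses them, and so is injective on every fibre.

For the last assertion, apply (ii) to $\End(E)$, to $\M_q$, and to
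$\mathrm{C}([0,1],\End(E)\otimes\M_q)$, using $\dim X=2nr$. Then apply (i).
\end{proof}

The lower bound is a mod $2$ version of Villadsen's obstruction \cite[Theorem 7]{V}.
It rests on the count of zeros familiar from the Borsuk--Ulam theorem.

\begin{lms}\label{lower}
Let $c\in\End(E)^n$ satisfy $c_je=z_je$ for $1\leq j\leq n$. Then
$\mathrm{dist}(c,\Lg_n(\End(E)))\geq1$.
\end{lms}

\begin{proof}
The bundle $E^{\oplus n}=\theta^{\oplus n}\oplus\bigoplus_lL_l^{\oplus nm_l}$ has real
rank $2nr=\dim X$. A section without zeros on $\partial X$ therefore has a relative Euler
number in $\Z/2$. This number is unchanged by homotopies without zeros on $\partial X$,
it vanishes if the section has no zeros at all, and it counts the zeros modulo two when
they are transverse (cf.\ \cite[Chapter 5]{H}).

Put $N=nm_l$. A section of $L_l^{\oplus N}$ over $\RP^{2N}$ is an odd map
$S^{2N}\to\C^N=\mathbf{R}^{2N}$. The map
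\[
(x_0,x_1,\ldots,x_{2N})\longmapsto(x_1,\ldots,x_{2N})
\]
defines a section with exactly one zero, and this zero is transverse. Combining these
sections with the section $z$ of $\theta^{\oplus n}$, we obtain a section $w$ of
$E^{\oplus n}$ with a single zero, which is transverse and interior. So $w$ has Euler
number $1$.

Now let $\|b-c\|<1$, and put $v=(b_1e,\ldots,b_ne)$. The $\theta^{\oplus n}$-component of
any convex combination of $v$ and $w$ is at distance less than $1$ from $z$, so it does
not vanish on $\partial X=\{|z|=1\}$. Hence $v$ also has Euler number $1$, and must vanish
somewhere. At such a point $b$ is not injective.
\end{proof}

\section{The construction of $B_n$}

Start with $X_1=\D$, $E_1=\theta$ and $q_1=1$. Writing $r_i$ for the rank of $E_i$, put
\[
q_{i+1}=(2r_i+1)q_i,\quad X_{i+1}=X_i\times\RP^{2nq_{i+1}},\quad
E_{i+1}=E_i\oplus(L\otimes\C^{q_{i+1}}),
\]
where $L$ is the complexified tautological bundle of the new factor. Each pair
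$(X_i,E_i)$ is of the form (\ref{XE}). Each $q_i$ is odd, and by induction
\[
\gcd(q_{i+1},r_{i+1})=\gcd(q_{i+1},r_i+q_{i+1})=\gcd((2r_i+1)q_i,r_i)=1.
\]
Thus the lemmas of section 2 all apply to $A_i=A(E_i,q_i)$. Denote its endpoint maps by
$\pi_i$ and $\sigma_i$.

We define $\phi_i:A_i\to A_{i+1}$ in terms of a point $y_i=(x_i,t_i)\in X_i\times[0,1]$,
to be chosen below. Abbreviate $m=2r_i+1$ and $q'=q_{i+1}=mq_i$. Fix an orthonormal basis
of the fibre of $E_i$ at $x_i$, so that $\ev_{y_i}$ acts on $(\C^{q_i})^{\oplus r_i}$, and
put
\[
\rho_i=\ev_{y_i}\oplus\ev_{y_i}\oplus\sigma_i:A_i\longrightarrow\M_{q'}.
\]
Sliding $y_i$ to $(x_i,1)$ deforms $\ev_{y_i}$ to $\sigma_i^{\oplus r_i}$, and hence
$\rho_i$ to $\sigma_i^{\oplus m}$. Also, the maps $f\mapsto f(t)$ form a homotopy from
$\pi_i\otimes1_{q_i}$ to $1_{E_i}\otimes\sigma_i$. Concatenating the two homotopies
\[
\pi_i\otimes1_{q'}=(\pi_i\otimes1_{q_i})^{\oplus m}
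\ \simeq\ 1_{E_i}\otimes\sigma_i^{\oplus m}
\ \simeq\ 1_{E_i}\otimes\rho_i,
\]
we obtain a point-norm continuous path of unital $*$-homomorphisms
\[
h_t:A_i\longrightarrow\End(E_i)\otimes\M_{q'},\qquad
h_0=\pi_i\otimes1_{q'},\quad h_1=1_{E_i}\otimes\rho_i.
\]
Let $(u_t)_{t\in[0,1]}$ be a path of unitaries on $\C^{q'}\otimes\C^{q'}$ from the
identity to the flip. With respect to the decomposition
\[
E_{i+1}\otimes\C^{q'}=(E_i\otimes\C^{q'})\oplus(L\otimes\C^{q'}\otimes\C^{q'}),
\]
define
\begin{equation}\label{phi}
\phi_i(f)(t)=h_t(f)\ \oplus\ \big(1_L\otimes u_t(\rho_i(f)\otimes1_{q'})u_t^*\big).
\end{equation}
At the endpoints we find
\[
\phi_i(f)(0)=\big(\pi_i(f)\oplus(1_L\otimes\rho_i(f))\big)\otimes1_{q'},\qquad
\phi_i(f)(1)=1_{E_{i+1}}\otimes\rho_i(f).
\]
So $\phi_i$ is a unital $*$-homomorphism into $A_{i+1}$. It is injective, since the path
$h$ passes through each of the maps $f\mapsto f(t)^{\oplus m}$. We shall use only two
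further properties, both of which can be read off from these formulas.
\begin{enumerate}
\item[(a)] $\pi_{i+1}\circ\phi_i=\pi_i\oplus(1_L\otimes\rho_i)$.
\item[(b)] For every $y\in X_{i+1}\times[0,1]$, the representation $\ev_y\circ\phi_i$ is
equivalent to the direct sum of $q'$ copies of $\rho_i$ and a representation of dimension
$r_iq'$.
\end{enumerate}

It remains to choose the points $y_i$, on which the algebras $A_k$ do not depend. Take a
countable dense subset of each $A_k$, and list the members of all these sets as
$f_1,f_2,\ldots$ in such a way that $f_i$ comes from some $A_k$ with $k\leq i$. Once
$\phi_1,\ldots,\phi_{i-1}$ are defined, regard $f_i$ as an element of $A_i$, and let $y_i$
be a point at which it attains its norm.

Let $B_n$ be the limit of the system $(A_i,\phi_i)$, and view the $A_i$ as an increasing
sequence of unital subalgebras of $B_n$. The sequence $(f_i)$ is dense in $B_n$, and
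\begin{equation}\label{norm}
f_i\in A_i,\qquad\|\rho_i(f_i)\|=\|f_i\|.
\end{equation}
The $A_i$ are separable and subhomogeneous, so the unital algebra $B_n$ is separable and
nuclear.

\section{The main result}

The four lemmas below establish the remaining assertions of Theorem \ref{main}.

\begin{lms}\label{simple}
$B_n$ is simple.
\end{lms}

\begin{proof}
A non-zero closed ideal $J$ of $B_n$ contains an element $a$ of norm one from some $A_k$.
As $B_n$ has no isolated points, every tail of $(f_i)$ is dense, so
$\|f_i-a\|<\frac12$ for some $i\geq k$. By (\ref{norm}),
\[
\|\rho_i(a)\|\geq\|f_i\|-\|f_i-a\|>0.
\]
By (b), $a$ is non-zero at every point of $X_{i+1}\times[0,1]$, and hence in every
irreducible representation of $A_{i+1}$. It therefore generates $A_{i+1}$ as an ideal, and
$1\in J$.
\end{proof}

\begin{lms}\label{rank}
$\sr(B_n)=n+1$. In particular, $B_n$ is infinite-dimensional.
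\end{lms}

\begin{proof}
By Lemma \ref{upper}, $\bigcup_i\Lg_{n+1}(A_i)$ is dense in $B_n^{n+1}$, so
$\sr(B_n)\leq n+1$.

Define $a\in A_1^n$ by $a_j(t)=(1-t)z_j$. By (a), $\pi_i(a_j)e=z_je$ for all $i$ and $j$.
Suppose that some $b\in\Lg_n(B_n)$ satisfies $\|b-a\|<1$. Both conditions on $b$ are open,
so we may take $b\in A_i^n$ for some $i$, and then $b\in\Lg_n(A_i)$. Now $\pi_i(b)$ lies in
$\Lg_n(\End(E_i))$ at distance less than $1$ from $\pi_i(a)$, contrary to Lemma
\ref{lower}. Hence $\sr(B_n)>n$.
\end{proof}

\begin{lms}\label{ell}
$B_n$ is stably finite. Both $B_n$ and $B_n\otimes\mathcal{Z}$ have a unique tracial
state, trivial $\K_1$-group, and $(\K_0,\K_0^+,[1])\cong(\Z,\Z^+,1)$.
\end{lms}

\begin{proof}
Each $A_i$ has a tracial state, and by weak-$*$ compactness so does $B_n$. This state is
faithful by Lemma \ref{simple}, so $B_n$ is stably finite.

Let $\tr$ denote the normalised trace on a matrix algebra. Since $A_{i+1}$ is
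subhomogeneous, its extreme tracial states are of the form $\tr\circ\ev_y$. By (b) and
convexity, every tracial state $\tau$ of $B_n$ satisfies
\[
|\tau(f)-\tr(\rho_i(f))|\leq\frac{2r_i}{r_{i+1}}\|f\|\leq\frac{\|f\|}{q_i}
\qquad(f\in A_i).
\]
As $q_i\to\infty$, this determines $\tau$ on $\bigcup_iA_i$, and hence on $B_n$.

The connecting maps are unital, so Lemma \ref{K} gives $\K_1B_n=0$ and
$\K_0B_n=\Z[1]\cong\Z$. The existence of a tracial state forces the positive cone to be
$\Z^+[1]$.

The algebra $\mathcal{Z}$ is a limit of subhomogeneous algebras and has a unique tracial
state, $\K_0\mathcal{Z}=\Z[1]$ and $\K_1\mathcal{Z}=0$ (\cite{JS}). By the K\"unneth
theorem, $B_n\otimes\mathcal{Z}$ has $\K_1=0$ and $\K_0=\Z[1]$. The product of the two
traces is its only tracial state, and the positive cone is determined as before.
\end{proof}

\begin{lms}\label{notZ}
$B_n$ is not $\mathcal{Z}$-stable.
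\end{lms}

\begin{proof}
We follow the argument of \cite[Lemma 4.4]{T1}. By \cite{JS}, $\mathcal{Z}$ is the closure
of an increasing union of dimension drop algebras with end fibres $\M_p$ and $\M_{p'}$,
where $p,p'\to\infty$. Tensoring one of these with $B_n$ gives an algebra as in Lemma
\ref{upper}(i), with $D_0\cong\M_p(B_n)$, $D_1\cong\M_{p'}(B_n)$ and
$D\cong\M_{pp'}(B_n)$. For any unital $C^*$-algebra $C$,
\[
\sr(\M_p(C))=\lceil(\sr(C)-1)/p\rceil+1,\qquad\sr(\mathrm{C}([0,1],C))\leq\sr(C)+1
\]
(\cite[Theorem 6.1 and Corollary 7.2]{Ri}). So these tensor products have stable rank at
most two once $p,p'>n$, whence $\sr(B_n\otimes\mathcal{Z})\leq2$. In view of Lemma
\ref{rank} this settles every $n\geq2$, and in particular the range $n>2$ of \cite{T1}.

For the additional case $n=1$ we use R{\o}rdam's theorem that a simple, unital, finite,
$\mathcal{Z}$-stable $C^*$-algebra has stable rank one (\cite[Theorem 6.7]{Ro}).
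\end{proof}

This completes the proof of Theorem \ref{main}. At the end of \cite{T1} it is remarked,
with the computation omitted, that algebras of different stable ranks can be arranged to
share an Elliott invariant. For the present algebras this is immediate:
$B_1,B_2,\ldots$ are pairwise non-isomorphic, none is $\mathcal{Z}$-stable, and each has
the invariant of $\mathcal{Z}$.

\end{document}
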